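\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\J}{\mathcal{J}}
\newcommand{\pJ}{\hat{\mathcal{J}}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\OFF}{\mathtt{OFF}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gon}{\gamma_{\mathrm{on}}}
\newcommand{\goff}{\gamma_{\mathrm{off}}}
\newcommand{\tl}{t_\lambda}
\newcommand{\tpe}{\textsc{TPE}}
\newcommand{\On}{\textsc{OnlineAlg}}
\newcommand{\Off}{\textsc{OfflineAlg}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{A Short Analysis of Energy-Efficient Scheduling with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

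\begin{abstract}
A processor with adjustable speed must trade energy against quality of service, and predictions of future jobs can help it do so. Balkanski, Perivier, Stein and Wei gave a two-phase algorithm that combines an online and an offline algorithm for such a problem, and bounded its competitive ratio in terms of the prediction error.

In this paper, we give a short, self-contained proof of their bound. It consists of one covering lemma, proved by a single use of convexity and applied to three covers of job sets. The proof works for every real exponent $\alpha>1$ of the power function and also gives a better robustness guarantee. We make explicit three conditions that the original proof uses without stating them, and show that the bound is false if any one is dropped.
\end{abstract}

\section{Introduction}

Running a processor more slowly saves energy but delays its jobs. In the standard model of this trade-off, speed $s$ requires power $s^\alpha$ for a constant $\alpha>1$, and a scheduler chooses speeds as jobs arrive. Workloads often repeat, so the scheduler may have a forecast of the arrivals. It should then be nearly optimal when the forecast is right (consistency) and remain competitive however wrong the forecast is (robustness).

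Balkanski, Perivier, Stein and Wei~\cite{BPSW} achieved both goals for a broad class of objectives, including deadlines and flow time. Their algorithm, \tpe, ignores the forecast until enough work has arrived and afterwards uses it for the jobs that were predicted correctly. Their main theorem~\cite[Theorem 3.4]{BPSW} bounds its competitive ratio as a function of the prediction error. We give a simpler proof of this theorem.

\subsection{Our results}

\paragraph{A proof from one lemma.}
For a set $A$ of jobs, let $\nm{A}$ be the $\alpha$-th root of its optimal cost. Lemma~\ref{lem:cover} states that
\[
A\subseteq A_1\cup A_2\quad\Longrightarrow\quad \nm{A}\le\nm{A_1}+\nm{A_2},
\]
and that the same holds for schedules. Convexity bounds the energy of two superposed schedules by a weighted sum of their energies. Both weights are at least $1$, so they absorb the quality cost as well. Each of the three sums or differences of roots in the competitive ratio then comes from one cover (Theorem~\ref{thm:main}).

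The original proof expands $(s_1+s_2)^\alpha$ by the binomial theorem, applies H\"older's inequality to every term, and reassembles the expansion. As written, this requires $\alpha$ to be an integer. It continues with a second lemma for the cost of the algorithm and a corollary, proved by contradiction, for the optimum. Our proof needs neither the expansion nor H\"older's inequality, and it replaces each of these two further statements by direct uses of the covering lemma. It relies on no outside result.

\paragraph{Consistency and robustness.}
Suppose that the offline algorithm is optimal and the online algorithm is $\gon$-competitive. With confidence parameter $\lambda$, \tpe\ is $\mu$-consistent for $\mu=(1+(\gon\lambda)^{1/\alpha})^\alpha$. We show that it is $\mu/\lambda$-robust (Corollary~\ref{cor:cr}). This improves~\cite[Corollary 3.5]{BPSW} and avoids its case analysis on the error. For additive quality costs, the same lemma gives robustness $O(\epsilon^{1-\alpha})$ at consistency $1+\epsilon$ (Proposition~\ref{prop:add}).

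\paragraph{The hypotheses.}
The proof in~\cite{BPSW} uses three facts that do not follow from the assumptions printed there:
\begin{enumerate}
\item deleting jobs does not increase the cost;
\item the optimum is superadditive across the predicted and the unpredicted jobs;
\item the first case of the theorem is the case in which \tpe\ never leaves its first phase.
\end{enumerate}
The first two hold for all four problems treated in~\cite{BPSW}. The third holds whenever the offline algorithm is optimal. We prove the identical bound under these conditions, for arbitrary approximate offline algorithms, and also prove a variant that does not need the second. The printed statement is false without any one of the three (Appendix~\ref{app:examples}), so no proof can simply omit them.

\subsection{Related work}

\paragraph{Energy-efficient scheduling.}
Speed scaling with deadlines goes back to Yao, Demers and Shenker~\cite{YDS}; see also~\cite{BKP}. The objective of energy plus flow time is due to Albers and Fujiwara~\cite{AF}. Its offline version is NP-hard~\cite{AGHV}, which is one reason to allow approximate offline algorithms.

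\paragraph{Learning-augmented energy-efficient scheduling.}
Consistency and robustness were put forward in~\cite{LV,PSK}. Bamas et al.~\cite{BMRS} brought them to speed scaling with deadlines, using predicted workloads. Antoniadis et al.~\cite{AJS} predict release times and deadlines instead. The closest work is~\cite{BPSW}, which contains the only earlier proof of the theorem that we know. The model, the algorithm, the bound and the grouping of the jobs in our analysis are all from that paper. Our lemma extends its Lemma~3.1 from unions to covers and from integer to real exponents.

\paragraph{Adding two schedules.}
The convexity step in Lemma~\ref{lem:cover} is the classical one behind Minkowski's inequality; see, e.g., Maligranda~\cite{Mal}. Its weights also arise in~\cite{AJS}, where two schedules share each time slot. Bamas et al.~\cite{BMRS} use a similar inequality with larger weights, both to bound their algorithm and to compare the true and predicted optima.

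\section{Preliminaries}

We use the General Energy-Efficient Scheduling (GES) model of~\cite{BPSW}. A job $j$ has a release time $r_j\ge0$, a size, and possibly further data such as a weight or a deadline. Job sets are finite. We write $A_{\le t}$, $A_{<t}$ and $A_{\ge t}$ for the jobs of $A$ whose release times satisfy the indicated inequality.

A schedule $S$ for $A$ gives each $j\in A$ a speed $s_j(t)\ge0$ that vanishes before $r_j$. With total speed $s(t)=\sum_{j\in A}s_j(t)$, its cost is
\[
\cost(S,A)=\int_0^\infty s(t)^\alpha\,dt+F(S,A).
\]
The \emph{quality cost} $F(S,A)\in[0,\infty]$ depends only on the jobs of $A$ and on how $S$ processes them, and $F(S,\emptyset)=0$. The minimum cost is $\OPT(A)$. Throughout, we assume that
\begin{align}
F(S,A\cup B)&\le F(S,A)+F(S,B),\tag{A1}\label{a1}\\
F(S,A)&\le F(S,B)\qquad\text{if }A\subseteq B.\tag{A2}\label{a2}
\end{align}
Condition~\eqref{a1} is the subadditivity of~\cite{BPSW}. Condition~\eqref{a2} is the form of monotonicity that their proofs use when they discard jobs. Their printed definition of monotonicity says instead that less remaining work never increases $F$. We do not need that property.

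\paragraph{Predictions.}
The true jobs $\J$ are revealed at their release times. A predicted set $\pJ$ with $0<\OPT(\pJ)<\infty$ is known from the start. The errors due to unpredicted jobs and to absent jobs are
\[
\eta_1=\frac{\OPT(\J\setminus\pJ)}{\OPT(\pJ)},\qquad
\eta_2=\frac{\OPT(\pJ\setminus\J)}{\OPT(\pJ)}.
\]
The proof in~\cite{BPSW} also uses the inequality
\begin{equation}
\OPT(\J)\ge\OPT(\J\setminus\pJ)+\OPT(\J\cap\pJ).\tag{A3}\label{a3}
\end{equation}
We assume it only where stated.

Call $F$ \emph{additive} if $F(S,A)=\sum_{j\in A}F(S,\{j\})$. The four objectives in~\cite{BPSW} are additive: flow time, fractional and integral weighted flow time, and deadlines (where a late job costs $\infty$). An additive $F$ clearly satisfies \eqref{a1} and~\eqref{a2}. It also satisfies~\eqref{a3}. Indeed, splitting a schedule between two disjoint sets of jobs preserves the total quality cost, and it does not increase the total energy because $u^\alpha+v^\alpha\le(u+v)^\alpha$.

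\paragraph{Performance metrics.}
An algorithm is \emph{$\rho$-robust} if it always pays at most $\rho\cdot\OPT(\J)$. It is \emph{$\mu$-consistent} if it pays at most $\mu\cdot\OPT(\J)$ whenever $\eta_1=\eta_2=0$.

\section{The Algorithm}

\subsection{Description of the algorithm}

\tpe~\cite{BPSW} is given a parameter $\lambda\in(0,1]$, a $\gon$-competitive online algorithm \On, and an offline algorithm \Off\ whose cost $\OFF$ satisfies $\OPT\le\OFF\le\goff\OPT$ on every job set.

\begin{description}
\item[Phase 1.] Follow \On\ until the first time $\tl$ at which $\OFF(\J_{\le\tl})>\lambda\,\OFF(\pJ)$. If there is such a time, we say that \tpe\ \emph{switches}.
\item[Phase 2.] Let $P=\pJ_{\ge\tl}$ and compute $\hat S=\Off(P)$. Each job of $P$ that arrives receives its speeds from $\hat S$. All other jobs go to the ongoing run of \On.
\end{description}

No job of $P$ is released before $\tl$. Hence, if \tpe\ switches, then at all times its output $S$ agrees with $\hat S$ on $\J\cap P$ and with $S^{\mathrm{on}}=\On(\J\setminus P)$ on $\J\setminus P$.

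\subsection{Analysis of the algorithm}

For a job set $A$ and a schedule $S$ for $A$, write
\[
\nm{A}=\OPT(A)^{1/\alpha},\qquad \nm{S}=\cost(S,A)^{1/\alpha}.
\]

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $S,S_1,S_2$ be schedules for $A,A_1,A_2$. If every job of $A$ has the same speeds in $S$ as in one of $S_1,S_2$, then $\nm{S}\le\nm{S_1}+\nm{S_2}$. Consequently, $\nm{A}\le\nm{A_1}+\nm{A_2}$ whenever $A\subseteq A_1\cup A_2$.
\end{lemma}

\begin{proof}
The total speeds satisfy $s\le s_1+s_2$. Split $A$ according to which schedule each job follows. Then \eqref{a1} and~\eqref{a2} give $F(S,A)\le F(S_1,A_1)+F(S_2,A_2)$. Take any reals $x>\nm{S_1}$ and $y>\nm{S_2}$, and put $\theta=x/(x+y)$. By convexity,
\[
s^\alpha\le\Big(\theta\,\frac{s_1}{\theta}+(1-\theta)\,\frac{s_2}{1-\theta}\Big)^{\alpha}
\le\theta^{1-\alpha}s_1^\alpha+(1-\theta)^{1-\alpha}s_2^\alpha .
\]
Both coefficients on the right are at least $1$, so integrating and adding the bound on $F$ gives
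\[
\cost(S,A)\le\theta^{1-\alpha}x^\alpha+(1-\theta)^{1-\alpha}y^\alpha=(x+y)^\alpha .
\]
Now let $x\downarrow\nm{S_1}$ and $y\downarrow\nm{S_2}$. For the last claim, take $S_1,S_2$ optimal and let each job of $A$ follow one that contains it.
\end{proof}

Taking $A_2=\emptyset$ shows that $\OPT$ is monotone under inclusion, which we use freely. We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.4]{BPSW}}]\label{thm:main}
Let $\alpha>1$ be real and $\lambda\in(0,1]$. If \eqref{a3} holds, then \tpe\ pays at most $\OPT(\J)$ times
\[
\begin{cases}
\gon&\text{if it does not switch},\\[1.5ex]
\dfrac{\Big(\goff^{1/\alpha}+\gon^{1/\alpha}\big((\lambda\goff)^{1/\alpha}+\eta_1^{1/\alpha}\big)\Big)^{\alpha}}
{\max\Big\{\lambda/\goff,\ \eta_1+\big(1-\eta_2^{1/\alpha}\big)^{\alpha}\Big\}}&\text{otherwise}.
\end{cases}
\]
Without \eqref{a3}, the same holds with the sum in the denominator replaced by its larger term.
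\end{theorem}

\begin{proof}
If \tpe\ does not switch, it is \On. Suppose that it switches, and measure costs in units of $\OPT(\pJ)$, so that $\nm{\pJ}=1$ and $1\le\OFF(\pJ)\le\goff$. The threshold $\lambda\,\OFF(\pJ)$ is first exceeded at $\tl$, so
\begin{equation}\label{eq:switch}
\OPT(\J_{<\tl})\le\OFF(\J_{<\tl})\le\lambda\goff,\qquad
\OPT(\J)\ge\OFF(\J_{\le\tl})/\goff>\lambda/\goff .
\end{equation}
Apply Lemma~\ref{lem:cover} to the three covers
\[
\J\subseteq P\cup(\J\setminus P),\qquad
\J\setminus P\subseteq\J_{<\tl}\cup(\J\setminus\pJ),\qquad
\pJ\subseteq(\J\cap\pJ)\cup(\pJ\setminus\J),
\]
using the schedules $\hat S$ and $S^{\mathrm{on}}$ for the first. Since $P\subseteq\pJ$, we obtain
\begin{align}
\nm{S}&\le\goff^{1/\alpha}+\gon^{1/\alpha}\nm{\J\setminus P},\label{eq:c1}\\
\nm{\J\setminus P}&\le(\lambda\goff)^{1/\alpha}+\eta_1^{1/\alpha},\label{eq:c2}\\
1&\le\nm{\J\cap\pJ}+\eta_2^{1/\alpha}.\label{eq:c3}
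\end{align}
By \eqref{eq:c1} and~\eqref{eq:c2}, $\cost(S,\J)$ is at most the numerator. As $\eta_2\le1$, inequality~\eqref{eq:c3} gives $\OPT(\J\cap\pJ)\ge(1-\eta_2^{1/\alpha})^\alpha$. So by \eqref{eq:switch} and~\eqref{a3}, $\OPT(\J)$ is at least the denominator. Without~\eqref{a3}, $\OPT(\J)$ is still at least each of $\OPT(\J\setminus\pJ)=\eta_1$ and $\OPT(\J\cap\pJ)$.
\end{proof}

The two cases above are the ones distinguished by the proof in~\cite{BPSW}. The statement there labels the first case ``$\OFF(\J)\le\lambda\,\OFF(\pJ)$''. If this inequality fails, then \tpe\ switches, so the second printed case is covered as it stands. If it holds and $\OFF(\J_{\le t})$ is nondecreasing in $t$, as for an optimal \Off, then \tpe\ does not switch.

Consistency and robustness follow, and neither needs~\eqref{a3}.

\begin{corollary}\label{cor:cr}
Let \Off\ be optimal, $\lambda\in(0,1)$ and $\mu=(1+(\gon\lambda)^{1/\alpha})^\alpha$. Then \tpe\ is $\mu$-consistent and $\mu/\lambda$-robust.
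\end{corollary}

\begin{proof}
Keep the same units. Inequality~\eqref{eq:c3} holds whether or not \tpe\ switches. If $\eta_1=\eta_2=0$, it gives $\OPT(\J)\ge1>\lambda$, so \tpe\ switches and Theorem~\ref{thm:main} gives the ratio $\mu$.

For arbitrary errors, if \tpe\ does not switch, its ratio is at most $\gon\le\mu/\lambda$. If it switches, then $1<\lambda^{-1/\alpha}\nm{\J}$ by~\eqref{eq:switch}, and \eqref{eq:c1} gives $\nm{S}\le(\lambda^{-1/\alpha}+\gon^{1/\alpha})\nm{\J}=(\mu/\lambda)^{1/\alpha}\nm{\J}$.
\end{proof}

Since $\mu$ is convex in $\lambda^{1/\alpha}\in[0,1]$ and $\gon\ge1$, we have $\mu\le1+2^\alpha\gon\lambda^{1/\alpha}$. We thus recover~\cite[Corollary 3.5]{BPSW}, with $2^\alpha$ in place of $2^{2\alpha}$ in the robustness.

\subsection{Results for additive quality costs}

For additive $F$, one more cover improves the dependence of the robustness on $\lambda$. This is not needed for the theorem.

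\begin{proposition}\label{prop:add}
If $F$ is additive and \Off\ is optimal, then \tpe\ is $\rho$-robust for
\[
\rho=\Big(\big(\alpha\lambda^{(1-\alpha)/\alpha}\big)^{1/\alpha}+\gon^{1/\alpha}\Big)^{\alpha}.
\]
\end{proposition}

\begin{proof}
As $\rho\ge\gon$, we may assume that \tpe\ switches, so $\nm{P}\le\nm{\pJ}<\lambda^{-1/\alpha}\nm{\J}$. Let $T$ be the restriction of $\hat S$ to $\J\cap P$. Splitting $\hat S$ between $\J\cap P$ and $P\setminus\J$ gives $\nm{T}^\alpha+\nm{P\setminus\J}^\alpha\le\nm{P}^\alpha$. By convexity and the cover $P\subseteq(P\setminus\J)\cup\J$,
\[
\nm{T}^\alpha\le\alpha\nm{P}^{\alpha-1}\big(\nm{P}-\nm{P\setminus\J}\big)
\le\alpha\nm{P}^{\alpha-1}\nm{\J}
\le\alpha\lambda^{(1-\alpha)/\alpha}\nm{\J}^\alpha .
\]
Finally, Lemma~\ref{lem:cover} gives $\nm{S}\le\nm{T}+\nm{S^{\mathrm{on}}}\le\nm{T}+\gon^{1/\alpha}\nm{\J}$.
\end{proof}

Fix $\alpha$ and $\gon$. Consistency $\mu=1+\epsilon$ with $\epsilon\in(0,1]$ corresponds to $\lambda^{1/\alpha}=\Theta(\epsilon)$, and then $\rho=O(\epsilon^{1-\alpha})$. This rate is stated for deadlines in~\cite[Section 3.3]{BPSW}, although the corollary invoked for it gives $O(\epsilon^{-\alpha})$. Proposition~\ref{prop:add} proves it for all four objectives. The same exponent appears in the prediction model of~\cite{AJS}.

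\appendix

\section{The implicit conditions cannot be dropped}\label{app:examples}

Each example below violates exactly one of the three conditions listed in the introduction and contradicts the statement printed in~\cite{BPSW}. In each, $F$ is subadditive and is monotone in the printed sense. We take $\alpha=2$ and jobs of size $1$. Doing $W$ units of work in time $D$ takes energy at least $W^2/D$, with equality only at constant speed.

\paragraph{Superadditivity of the optimum.}
Let all jobs be released at time $0$ (formally, $F$ charges $\infty$ for any later job). An optimal algorithm is then also online, and we use it in both roles, so $\gon=\goff=1$. Let $F$ be $0$ if all jobs finish by time $1$, let it be $1$ if the last job finishes in $(1,8]$, and let it be $\infty$ otherwise. Conditions \eqref{a1} and~\eqref{a2} hold, and $W$ jobs have optimal cost $\min\{W^2,\,1+W^2/8\}$.

Take $\pJ=\{1\}$, $\J=\{1,2\}$ and $\lambda=1/16$. Then $\OPT(\pJ)=1$, $\OPT(\J)=3/2$, $\eta_1=1$ and $\eta_2=0$, so \eqref{a3} fails. \tpe\ switches at time $0$, runs each job at speed $1$ on $[0,1]$, and pays $4$. Its ratio is $8/3$, whereas the printed bound is $(9/4)^2/2=81/32<8/3$.

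\paragraph{Monotonicity under inclusion.}
Consider the problem with deadlines, with any competitive \On\ and an optimal \Off. Add a fee $M$ to $F$ when the job set is exactly $\{1\}$. This preserves subadditivity and the competitive ratio of \On, but violates~\eqref{a2}.

Let jobs $1$ and $2$ have windows $[0,1]$ and $[1,2]$. Take $\pJ=\{1,2\}$, $\J=\{2\}$ and $\lambda=1/4$. Then \eqref{a3} holds, $\OFF(\J)=1>\lambda\,\OFF(\pJ)$, $\eta_1=0$ and $\eta_2=(1+M)/2$. The printed bound tends to $0$ as $M\to\infty$, although no ratio is below $1$.

\paragraph{The first case.}
Use the same two jobs without the fee, and take $\J=\pJ=\{1,2\}$, $\lambda=1$ and $M>\gon$. On $\{1,2\}$, let \Off\ run each job at speed $M$ from its release, at total cost $2M$. On $\{1\}$, let it use speed $3M$, at cost $3M$. On all other sets let it be optimal, so that $\goff=3M$.

Then $\OFF(\J)\le\lambda\,\OFF(\pJ)$, and the printed bound is $\gon$. However, $\OFF(\J_{\le0})=3M>2M$, so \tpe\ switches at time $0$ and pays $2M=M\cdot\OPT(\J)$.

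\end{document}
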